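# Sharp lower bounds for the additive energy of the large spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ have density $\delta$ in a finite abelian group, and let $B$ be a subset of its $\eta$-large spectrum. Shkredov proved that $T_k(B)\ge\delta\eta^{2k}|B|^{2k}$, at first with an extra factor $2^{-4k}$. We improve this by a factor $(ck/\log(1/\delta))^k$ throughout the range $\log(1/\delta)\le k\le\eta^{-2}\log(1/\delta)$. For small $\delta$ and $\eta$, this determines the optimal bound for every $k$ up to a factor $C^k$. In the interior of the range we obtain the optimal constant $c=1/e-o(1)$. The main tool for the constant is a supermultiplicative inequality for higher energies of an arbitrary symmetric set.

## 1. Introduction

Let $G$ be a finite abelian group, with dual group $\Gamma$ written additively. Logarithms are natural. Throughout, $0<\delta<1$, $0<\eta\le1$, and $A\subseteq G$ satisfies $|A|\ge\delta|G|$. Put
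$$L=\log(1/\delta),\qquad \operatorname{Spec}_\eta(A)=\{\gamma\in\Gamma:\ |\mathbb E_{x\in A}\gamma(x)|\ge\eta\}.$$
When $|A|=\delta|G|$, the set $\mathcal R_\alpha$ of [1] is $\operatorname{Spec}_\eta(A)$ with $\eta=\alpha/\delta$.

For $w:\Gamma\to[0,\infty)$ and an integer $k\ge1$, write $f_w=\sum_\gamma w(\gamma)\gamma$ and
$$T_k(w)=\sum_{\gamma_1+\dots+\gamma_k=\gamma_{k+1}+\dots+\gamma_{2k}}\ \prod_{i=1}^{2k}w(\gamma_i)=\mathbb E_{x\in G}|f_w(x)|^{2k}.$$
For a nonempty set $B$, let $T_k(B)=T_k(1_B)$ and
$$\mathcal E_k(B)=T_k(B)^{1/k}/|B|^2\in(0,1].$$

### Previous results

The main theorem of Shkredov [1] states that $\mathcal E_k(B)\ge\frac1{16}\eta^2\delta^{1/k}$ for $B\subseteq\operatorname{Spec}_\eta(A)\setminus\{0\}$ in $\mathbb Z_N$. Shkredov later removed the constant [2], and Bloom [4, Lemma 4.1] proved weighted and relative versions. To my knowledge, the best previous bound in terms of $k,\delta,\eta$ is therefore
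$$T_k(w)\ge\delta\eta^{2k}\|w\|_1^{2k},\qquad\text{in particular}\qquad \mathcal E_k(B)\ge\eta^2\delta^{1/k},\tag{1}$$
for $w$ and $B$ supported in $\operatorname{Spec}_\eta(A)$.

For $32\delta\le\eta\le1/4$, Shkredov [3] showed that this bound on $\mathcal E_k$ is sharp up to a constant when $k$ is at most a constant multiple of $L$. However large $k$ is, (1) never gives more than $\mathcal E_k(B)\ge\eta^2$. Chang's lemma [5] and its refinements [4, 8] concern the related question of the dimension of the spectrum.

### New results

In Theorems 1 and 2, $B$ is any nonempty subset of $\operatorname{Spec}_\eta(A)$.

**Theorem 1.** *For all integers $k\ge1$ and $1\le s\le\eta^{-2}$, we have $\mathcal E_k(B)\ge\frac17s\eta^2\delta^{s/k}$. In particular, for every $k\ge L$,*
$$T_k(B)\ge\left(\frac1{40}\min\Big\{1,\frac{k\eta^2}{L}\Big\}\right)^k|B|^{2k}.$$

For example, at $k=\lceil L/\eta\rceil$ this gives $\mathcal E_k(B)\ge\eta/40$, while (1) gives at most $\eta^2$. The next theorem removes the constant $1/7$ asymptotically.

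**Theorem 2.** *For all positive integers $s,m,k$ with $sm\le k$,*
$$\mathcal E_k(B)\ge s\eta^2\delta^{1/m}\exp\Big(-200(s\eta^2)^{1/8}-\frac{10\log(3m)}m\Big).$$

Already at $k=2\lceil L\rceil$, this replaces the factor $\delta$ in (1) by $\delta^{2-2\log2+o(1)}=\delta^{0.613\ldots+o(1)}$ as $\delta,\eta\to0$.

These bounds are essentially optimal. Let $M(k,\delta,\eta)$ be the infimum of $\mathcal E_k(B)$ over all $G,A,B$ as above. Put $\kappa=k/L$ and
$$\psi(\kappa)=\max_{s\in\mathbb Z,\ s\ge1}se^{-s/\kappa},\qquad
\Psi(\kappa)=\max_{s\in\mathbb R,\ s\ge1}se^{-s/\kappa}=\begin{cases}e^{-1/\kappa},&\kappa\le1,\\ \kappa/e,&\kappa\ge1.\end{cases}$$

**Theorem 3.**

*(a) There is an absolute $\delta_0>0$ such that, for $\delta\le\delta_0$, $\eta\le1/8$ and all $k\ge1$,*
$$M(k,\delta,\eta)\asymp\min\{1,\eta^2\Psi(\kappa)\},$$
*with absolute implied constants.*

*(b) If $k\to\infty$, $\delta\to0$ and $\eta^2\max(1,\kappa)\to0$, then*
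$$(1-o(1))\,\eta^2\psi(\kappa)\le M(k,\delta,\eta)\le(1+o(1))\,\eta^2\Psi(\kappa).$$
*In particular, if also $\kappa\to\infty$, then*
$$M(k,\delta,\eta)\sim\frac{k\eta^2}{e\log(1/\delta)}.$$

*The upper bounds are realised in $\mathbb Z_N$ for every sufficiently large $N$, with $|A|=\lceil\delta N\rceil$ and $0\notin B$.*

We have $\psi=\Psi$ when $\kappa\le1$ and when $\kappa$ is an integer, so (b) is an asymptotic formula in those cases too. In particular, for $k\le L$ the bound (1) on $T_k$ cannot be improved by an exponential factor. Always $\psi\ge0.94\Psi$. I do not determine the exact constant for fixed non-integer $\kappa>1$.

Theorem 2 rests on a general inequality. For a nonempty set $S=-S\subseteq\Gamma$, let
$$\tau_k=\min\{T_k(\mu):\ \mu\text{ a symmetric probability measure on }S\}.$$

**Theorem 4.** *For all positive integers $a,b$, with $k=a+b$,*
$$\tau_k\ge\frac{k^k}{a^ab^b}\,\tau_a\tau_b\cdot\frac{\exp\big(-8k\,\tau_k^{1/(8k)}\big)}{2k+1}.$$

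The proofs use only standard facts about entropy, the minimax theorem and Weyl's criterion.

## 2. Proof of Theorem 1

We run the argument of [2, 4] on $A^s$ instead of $A$. Using $s$ independent points amplifies a bias $\eta$ to order $\sqrt s\,\eta$, as in a majority vote.

**Lemma 5.** *Let $w\ge0$ and $c\ge0$. Suppose that for each $\gamma\in\operatorname{supp}w$ there is a function $\phi_\gamma:G^s\to\mathbb C$ with*
$$|\phi_\gamma|\le1,\qquad \phi_\gamma(y_1+x,\dots,y_s+x)=\gamma(x)\phi_\gamma(y),\qquad \operatorname{Re}\mathbb E_{y\in A^s}\phi_\gamma(y)\ge c.$$
*Then $T_k(w)\ge\delta^s(c\|w\|_1)^{2k}$.*

*Proof.* Let $F=\sum_\gamma w(\gamma)\phi_\gamma$. For fixed $y$, expanding the power and using orthogonality gives
$$\mathbb E_x|F(y_1+x,\dots,y_s+x)|^{2k}=\mathbb E_x\Big|\sum_\gamma w(\gamma)\phi_\gamma(y)\gamma(x)\Big|^{2k}\le T_k(w).$$
Averaging over $y\in G^s$, we get
$$T_k(w)\ge\mathbb E_{G^s}|F|^{2k}\ge\delta^s\,\mathbb E_{A^s}|F|^{2k}\ge\delta^s|\mathbb E_{A^s}F|^{2k}\ge\delta^s(c\|w\|_1)^{2k}.\qquad\square$$

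For $\gamma\in\operatorname{Spec}_\eta(A)$, put $z_\gamma(x)=\eta\gamma(x)/\mathbb E_A\gamma$. Then $|z_\gamma|\le1$ and $\mathbb E_Az_\gamma=\eta$. Taking $s=1$ and $\phi_\gamma=z_\gamma$ proves (1).

For general $s$ we use an imaginary Riesz product, a device going back to Salem and Zygmund:
$$\Pi(t_1,\dots,t_s)=e^{-1/2}\operatorname{Im}\prod_{j=1}^s\Big(1+\frac{it_j}{\sqrt s}\Big).$$
On $[-1,1]^s$ this function is real, affine in each variable, and bounded in absolute value by $e^{-1/2}(1+1/s)^{s/2}\le1$. Define
$$\phi_\gamma(y)=\frac14\int_0^{2\pi}e^{i\theta}\,\Pi\Big(\operatorname{Re}\big(e^{-i\theta}z_\gamma(y_1)\big),\dots,\operatorname{Re}\big(e^{-i\theta}z_\gamma(y_s)\big)\Big)\,d\theta.$$
For every real $\theta_0$ we have $\operatorname{Re}(e^{-i\theta_0}\phi_\gamma)\le\frac14\int_0^{2\pi}|\cos(\theta-\theta_0)|\,d\theta=1$, so $|\phi_\gamma|\le1$. Shifting $\theta$ by $\arg\gamma(x)$ verifies the second condition of Lemma 5. Since $\Pi$ is affine in each variable,
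$$\operatorname{Re}\mathbb E_{A^s}\phi_\gamma=\frac14\int_0^{2\pi}\cos\theta\ \Pi(\eta\cos\theta,\dots,\eta\cos\theta)\,d\theta.$$

The function $t\mapsto\Pi(t,\dots,t)$ is odd. For $0\le t\le s^{-1/2}$, its binomial expansion is alternating with decreasing terms. Hence
$$\Pi(t,\dots,t)\ge e^{-1/2}\Big(\sqrt s\,t-\frac{(\sqrt s\,t)^3}6\Big)\ge\frac12\sqrt s\,t.$$
As $\eta\le s^{-1/2}$, it follows that $\operatorname{Re}\mathbb E_{A^s}\phi_\gamma\ge\frac\pi8\sqrt s\,\eta$. Lemma 5 and $\pi^2/64>1/7$ give the first assertion.

For the second, take $s=\lfloor\min(k/L,\eta^{-2})\rfloor$. Then $s\ge\frac12\min(k/L,\eta^{-2})$ and $\delta^{s/k}\ge1/e$. Since $14e<40$, the theorem follows. $\square$

## 3. Proof of Theorem 4

Two zero-sum sequences of lengths $2a$ and $2b$ can be interleaved in $\binom{2k}{2a}$ ways. We show that, in the sense of entropy, the result can be separated again in at most about the square root of that many ways.

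To do so we describe the separation twice. Reading backwards, we pay only for entries that lie in a suitable span of the earlier entries. Reading forwards, we pay essentially only for the other entries. Tracking which entries lie in the span of earlier ones is reminiscent of the sampling arguments of Bateman–Katz [7] and Bloom [4].

Fix a symmetric probability measure $\mu$ on $S$ with $T_k(\mu)=\tau_k$, and set
$$\rho=\tau_k^{1/(2k)}=\|f_\mu\|_{2k}\in(0,1],\qquad q=\lceil\rho^{-1/4}\rceil\le2\rho^{-1/4}.$$
We write $H$ for Shannon entropy, $I$ for mutual information and $\mathrm{KL}$ for relative entropy.

### 3.1. Random relations

A *relation of length $n$* is a random vector $X\in\Gamma^n$ such that $X_1+\dots+X_n=0$ and each $X_i$ has law $\mu$. Define
$$\operatorname{cost}(X)=\mathrm{KL}(\operatorname{law}X\,\|\,\mu^{\otimes n})=nH(\mu)-H(X).$$
The next lemma is an instance of the usual maximum-entropy duality.

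**Lemma 6.** *Every relation of length $2j$ has cost at least $-\log T_j(\mu)$. Some relation of length $2j$ has cost at most $-\log\tau_j$.*

*Proof.* Let $n=2j$, and let $\Omega$ be the nonempty set of zero-sum sequences in $(\operatorname{supp}\mu)^n$. Let $\omega$ be a real even function on $\operatorname{supp}\mu$. By symmetry,
$$T_j(\mu e^\omega)=\sum_{x\in\Omega}\prod_i\mu(x_i)e^{\omega(x_i)}.$$
For a probability measure $Q$ on $\Omega$, put
$$\Phi(Q,\omega)=\mathrm{KL}(Q\|\mu^{\otimes n})-\mathbb E_Q\sum_i\omega(X_i)+n\,\mathbb E_\mu\omega.$$
The Gibbs variational principle gives
$$\min_Q\Phi(Q,\omega)=-\log T_j(\mu e^\omega)+n\,\mathbb E_\mu\omega.$$
Taking $\omega=0$ proves the first claim.

By the definition of $\tau_j$ and Jensen's inequality,
$$T_j(\mu e^\omega)\ge\tau_j(\mathbb E_\mu e^\omega)^n\ge\tau_je^{n\mathbb E_\mu\omega}.$$
Thus $\min_Q\Phi(Q,\omega)\le-\log\tau_j$ for every $\omega$. The function $\Phi$ is continuous, convex in $Q$ and affine in $\omega$, and $Q$ ranges over a compact simplex. By the minimax theorem [9], there is one $Q$ with $\Phi(Q,\omega)\le-\log\tau_j$ for all $\omega$. This forces
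$$\mathrm{KL}(Q\|\mu^{\otimes n})\le-\log\tau_j,\qquad \mathbb E_Q\sum_i\omega(X_i)=n\,\mathbb E_\mu\omega\quad\text{for all even }\omega.$$

Average $Q$ over permutations of the coordinates and over $x\mapsto-x$. By convexity the relative entropy does not increase. Each marginal is now symmetric and agrees with $\mu$ on even functions, so it equals $\mu$. $\square$

### 3.2. A notion of span

For a possibly empty sequence $Y=(y_1,\dots,y_r)$ in $\Gamma$, let $P_Y$ be the law of $\sum_ig_iy_i$, where the $g_i$ are independent and uniform on $\{1,\dots,q\}$. Define
$$\beta(Y,\gamma)=\sum_{z\in\Gamma}\sqrt{P_Y(z)P_Y(z+\gamma)},\qquad\langle Y\rangle=\{\gamma:\ \beta(Y,\gamma)>1/q\}.$$
These depend only on the multiset of entries of $Y$.

**Lemma 7.** *(i) If $Y$ is a submultiset of $Y'$, then $\langle Y\rangle\subseteq\langle Y'\rangle$.*

*(ii) If $Y$ has at most $2k$ entries, then $\mu(\langle Y\rangle)\le q^2\rho$.*

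*Proof.* (i) We have $P_{Y'}=P_Y*\nu$ for a probability measure $\nu$. By Cauchy–Schwarz,
$$\sqrt{P_{Y'}(z)P_{Y'}(z+\gamma)}\ge\sum_t\nu(t)\sqrt{P_Y(z-t)P_Y(z-t+\gamma)}.$$
Summing over $z$ gives $\beta(Y',\gamma)\ge\beta(Y,\gamma)$.

(ii) For $x\in G$, put $u(x)=\big|\sum_z\sqrt{P_Y(z)}\,z(x)\big|^2$. Orthogonality gives $\mathbb Eu=1$ and $\mathbb E(u\gamma)=\beta(Y,\gamma)$. Cauchy–Schwarz gives $u\le|\operatorname{supp}P_Y|\le q^{2k}$. Hence
$$\sum_\gamma\mu(\gamma)\beta(Y,\gamma)=\mathbb E(uf_\mu)\le\big(\mathbb E\,u|f_\mu|^{2k}\big)^{1/(2k)}\le q\rho.$$
Now apply Markov's inequality. $\square$

### 3.3. Interleaving

Let $n=2k$. By Lemma 6, choose independent relations $R^0,R^1$ of lengths $2a,2b$, with costs at most $-\log\tau_a$ and $-\log\tau_b$. Independently, choose $\xi\in\{0,1\}^n$ uniformly among the vectors with $2a$ zeros. Form $X\in\Gamma^n$ by writing $R^i$, in order, in the positions $j$ with $\xi_j=i$.

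Then $X$ is a relation. Since $(X,\xi)$ and $(R^0,R^1,\xi)$ determine each other,
$$H(X)=H(R^0)+H(R^1)+\log\binom{2k}{2a}-H(\xi\mid X).$$
Lemma 6 therefore gives
$$\log\tau_k\ge-\operatorname{cost}(X)\ge\log\tau_a+\log\tau_b+\log\binom{2k}{2a}-H(\xi\mid X).\tag{2}$$

Put $\ell(0)=\log(k/a)$, $\ell(1)=\log(k/b)$ and
$$h=\mathbb E\,\ell(\xi_j)=\frac1k\log\frac{k^k}{a^ab^b}.$$
We use two standard bounds, valid for any $\{0,1\}$-valued variable $\zeta$ and any discrete variable $V$:
$$H(\zeta)\le\mathbb E\,\ell(\zeta),\tag{3}$$
$$H(\zeta\mid V)\le2\sum_v\sqrt{\mathbb P(\zeta=0,V=v)\,\mathbb P(\zeta=1,V=v)}.\tag{4}$$
The first is Gibbs' inequality. The second is the Bhattacharyya bound. It follows from $p\log(1/p)\le\sqrt{p(1-p)}$, which is a case of $\log(1+t)\le\sqrt t$.

**Reading backwards.** Let $O_j$ be the event $X_j\in\langle X_1,\dots,X_{j-1}\rangle$. We claim that
$$H(\xi\mid X)\le\frac{2n}q+\sum_{j=1}^n\mathbb E\big[1_{O_j}\ell(\xi_j)\big].\tag{5}$$

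To prove this, work conditionally on $X=x$. Since the entries of $R^1$ sum to zero, $\sum_j\xi_jx_j=0$. Let $g$ be uniform on $\{1,\dots,q\}^n$ and independent of everything else, and put $Z=\xi+g$. Then $Z$ takes at most $(q+1)^n$ values, so
$$I(\xi;Z)=H(Z)-H(g)\le n\log(1+1/q)\le n/q.$$
By the chain rule,
$$H(\xi)\le\frac nq+\sum_jH(\xi_j\mid Z,\xi_{j+1},\dots,\xi_n).$$

The conditioning variables in the $j$th term determine
$$V_j=\sum_{i<j}Z_ix_i+\sum_{i>j}\xi_ix_i=\sum_{i<j}g_ix_i-\xi_jx_j.$$
Here $\sum_{i<j}g_ix_i$ is independent of $\xi_j$ and has law $P_{x_{<j}}$, where $x_{<j}=(x_1,\dots,x_{j-1})$. So (4) gives $H(\xi_j\mid V_j)\le\beta(x_{<j},x_j)$.

If $x_j\notin\langle x_{<j}\rangle$, the $j$th term is therefore at most $1/q$. Otherwise it is at most $\mathbb E[\ell(\xi_j)\mid X=x]$, by (3). Averaging over $x$ proves (5).

**Reading forwards.** Let $\widetilde R^0,\widetilde R^1$ be copies of $R^0,R^1$, independent of each other and of everything else. For $i\in\{0,1\}$, let $Y_j^i$ consist of the entries $X_l$ with $l<j$ and $\xi_l=i$, together with all entries of $\widetilde R^{1-i}$. This sequence has at most $2k$ entries.

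Say that *label $i$ fits at $j$* if $X_j\in\langle Y_j^i\rangle$. Let $U_j$ be the event that the true label $\xi_j$ fits, and $W_j$ the event that the wrong label $1-\xi_j$ fits. We claim that
$$\mathbb P(W_j)\le q^2\rho,\qquad\mathbb P(U_j\mid\xi)\ge\mathbb P(O_j\mid\xi).\tag{6}$$

Fix $\xi$, with $\xi_j=i$. Then $X_j$ is a fixed coordinate of $R^i$ and has law $\mu$. The sequence $Y_j^{1-i}$ depends only on $R^{1-i}$ and $\widetilde R^i$, so it is independent of $X_j$. Lemma 7(ii) gives the first inequality.

For the second, replace $\widetilde R^{1-i}$ by $R^{1-i}$ in $Y_j^i$. This does not change the joint law of $(X_j,Y_j^i)$ given $\xi$. The resulting multiset contains $X_1,\dots,X_{j-1}$, so Lemma 7(i) applies. This proves (6).

Let $\mathcal F_j=(X,\widetilde R^0,\widetilde R^1,\xi_1,\dots,\xi_{j-1})$. By independence and the chain rule,
$$H(\xi\mid X)=\sum_jH(\xi_j\mid\mathcal F_j)\le\sum_j\Big(H(1_{W_j})+H(\xi_j\mid\mathcal F_j,1_{W_j})\Big).$$
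By (4) with $V$ constant, $H(1_{W_j})\le2\sqrt{\mathbb P(W_j)}$. The variable $\mathcal F_j$ determines which labels fit at $j$. So $(\mathcal F_j,1_{W_j})$ determines which of the following three cases holds, and we bound their contributions to $H(\xi_j\mid\mathcal F_j,1_{W_j})$ separately.

- If $W_j$ occurs, the contribution is at most $\mathbb P(W_j)\log2\le\sqrt{\mathbb P(W_j)}$.
- If $W_j$ fails and some label fits, that label is $\xi_j$, and the contribution is zero.
- If no label fits, then $U_j$ fails. By (3), the contribution is at most $\mathbb E[1_{U_j^c}\ell(\xi_j)]$.

Using both parts of (6), we obtain
$$H(\xi\mid X)\le3nq\sqrt\rho+\sum_{j=1}^n\mathbb E\big[1_{O_j^c}\ell(\xi_j)\big].\tag{7}$$

**Conclusion.** Add (5) and (7) and divide by two:
$$H(\xi\mid X)\le kh+k\Big(\frac2q+3q\sqrt\rho\Big)\le kh+8k\rho^{1/4}.$$
Insert this and the standard bound $\binom{2k}{2a}\ge e^{2kh}/(2k+1)$ into (2). We get
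$$\log\tau_k\ge\log\tau_a+\log\tau_b+kh-8k\rho^{1/4}-\log(2k+1),$$
which is Theorem 4. $\square$

## 4. Proof of Theorem 2

Take $S=\operatorname{Spec}_\eta(A)$, which is symmetric, and write $r_j=\tau_j^{1/j}$. For $j=a+b$, Theorem 4 says that
$$\log\frac{r_j}j\ge\frac aj\log\frac{r_a}a+\frac bj\log\frac{r_b}b-8r_j^{1/8}-\frac{\log(2j+1)}j.\tag{8}$$

Fix $m$, and put
$$x=\eta^2\delta^{1/m},\qquad\lambda=\frac{\log(3m)}m,\qquad\Delta(s)=\log\frac{sx}{r_{sm}}.$$
We prove by induction on $s$ that
$$\Delta(s)\le200(sx)^{1/8}+10\lambda(1-s^{-1/2}).\tag{9}$$
By (1), $r_m\ge x$, so (9) holds for $s=1$.

Let $s\ge2$. We may assume $r_{sm}<sx$, since otherwise $\Delta(s)\le0$. Put $s_0=\lfloor s/2\rfloor$ and $s_1=\lceil s/2\rceil$. Both are at most $2s/3$. Also,
$$\log(2sm+1)\le(1+\log s)\log(3m)\le2\sqrt s\,\log(3m).$$
Apply (8) with $a=s_0m$ and $b=s_1m$, and then the induction hypothesis:
$$\begin{aligned}\Delta(s)&\le\max\{\Delta(s_0),\Delta(s_1)\}+8(sx)^{1/8}+2\lambda s^{-1/2}\\&\le\big(200(2/3)^{1/8}+8\big)(sx)^{1/8}+10\lambda-\big(10\sqrt{3/2}-2\big)\lambda s^{-1/2}.\end{aligned}$$
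Since $(2/3)^{1/8}<0.96$ and $\sqrt{3/2}>1.2$, this proves (9).

Finally, let $\nu$ be the uniform measure on $B$, and let $\mu(\gamma)=\frac12(\nu(\gamma)+\nu(-\gamma))$. Then $\mu$ is a symmetric probability measure on $S$, and $f_\mu=\operatorname{Re}f_\nu$. For $sm\le k$,
$$\mathcal E_k(B)=\|f_\nu\|_{2k}^2\ge\|f_\mu\|_{2sm}^2\ge r_{sm}.$$
The theorem follows from (9) and $x\le\eta^2$. $\square$

## 5. Proof of Theorem 3

### Lower bounds

In (a), use (1) for $k\le L$ and Theorem 1 for $k\ge L$.

In (b), let $s$ attain the maximum defining $\psi(\kappa)$. If $s=1$, use (1). Otherwise $\kappa>1$ and $s\le\lceil\kappa\rceil\le2\kappa$, so $s\eta^2\to0$. Take $m=\lfloor k/s\rfloor\ge L/2-1$. Then $m\to\infty$ and
$$0\le\frac Lm-\frac s\kappa\le\frac L{m^2}\to0.$$
Theorem 2 gives $\mathcal E_k(B)\ge(1-o(1))\eta^2se^{-s/\kappa}$, as required.

We also justify the comparison $\psi\ge0.94\Psi$. For $\kappa\ge1$ there is a positive integer $s$ with $y=s/\kappa\in[\log2,2\log2]$. Hence $\psi/\Psi\ge ye^{1-y}\ge\frac e2\log2>0.94$.

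### Examples

We use the product of an interval and a niveau set in the sense of Ruzsa. Green [6] used niveau-type constructions to show that Chang's lemma is sharp, and a related product in $\mathbb F_2^n$ appears in [2].

**Lemma 8.** *There is an absolute constant $C>0$ with the following property. Suppose that $\eta\le\varepsilon\le1/8$, $D\ge\varepsilon^{-3}$ and $(1+C\varepsilon)D\le L$. Given $k$, for all sufficiently large $N$ there are $A\subseteq\mathbb Z_N$ of size $\lceil\delta N\rceil$ and a nonempty $B\subseteq\operatorname{Spec}_\eta(A)\setminus\{0\}$ with*
$$\mathcal E_k(B)\le(k!)^{1/k}\,\frac{\eta^2}D\exp\Big(\frac{(1+C\varepsilon)D-L}k\Big).\tag{10}$$

*Proof.* Let $\mathbb T=\mathbb R/\mathbb Z$, and put
$$d=\lceil D/\eta^2\rceil,\qquad u=\frac{\eta}{\cos2\pi\varepsilon},\qquad v=(1+\varepsilon)u<\frac14.$$
Let $p$ be the Haar measure of
$$\mathcal N=\Big\{\theta\in\mathbb T^d:\ \sum_{i=1}^d\cos2\pi\theta_i\ge ud\Big\}.$$

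We first bound $p$ from below. Let $Q$ be the probability measure with density $\prod_i(1+2v\cos2\pi\theta_i)$. Under $Q$ the cosines are independent, with mean $v$ and variance at most $1$. By Chebyshev's inequality,
$$Q(\mathcal N^c)\le(\varepsilon^2u^2d)^{-1}\le\varepsilon.$$
Taylor expansion gives $\mathrm{KL}(Q\|\mathrm{Haar})=d(v^2+O(v^3))=(1+O(\varepsilon))D$. Data processing gives $\mathrm{KL}(Q\|\mathrm{Haar})\ge Q(\mathcal N)\log(1/p)-\log2$. Since $D\ge\varepsilon^{-3}$, it follows that
$$\log\frac1{\varepsilon p}\le(1+C\varepsilon)D$$
for an absolute constant $C$. This is the constant in the statement.

By hypothesis $\varepsilon p/\delta\ge1$, so $J=\lceil\varepsilon p/\delta\rceil<2\varepsilon p/\delta$. Let $e_0,\dots,e_d$ be the standard basis of $\mathbb Z^{d+1}$, and define
$$\mathcal A=[-\varepsilon/J,\varepsilon/J]\times\mathcal N\subseteq\mathbb T^{d+1},\qquad\mathcal B=\{je_0+e_i:\ 1\le j\le J,\ 1\le i\le d\}.$$
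The measure of $\mathcal A$ is $2\varepsilon p/J>\delta$. The set $\mathcal N$ is invariant under negation and under permutations of the coordinates. So every character in $\mathcal B$ has a real average on $\mathcal A$, and this average exceeds $u\cos2\pi\varepsilon=\eta$.

In a solution counted by $T_k(\mathcal B)$, the indices $i$ on one side are a permutation of those on the other. Moreover, any $2k-1$ of the indices $j$ determine the last. Hence
$$\frac{T_k(\mathcal B)}{|\mathcal B|^{2k}}\le\frac{k!\,d^kJ^{2k-1}}{(dJ)^{2k}}=\frac{k!}{d^kJ}\le k!\Big(\frac{\eta^2}D\Big)^k\delta\,e^{(1+C\varepsilon)D}.$$

It remains to transfer the example to $\mathbb Z_N$, which we identify with its dual. Let $K=\lfloor N^{1/(d+2)}\rfloor$, and define $\pi:\mathbb Z^{d+1}\to\mathbb Z_N$ by $\pi(e_i)=K^i$. Every fixed nonzero vector lies outside $\ker\pi$ once $N$ is large. So for large $N$, the set $B=\pi(\mathcal B)$ omits $0$ and has the same size and the same $T_k$ as $\mathcal B$.

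For the same reason, Weyl's criterion shows that the points $(xK^i/N)_{i=0}^d$, for $x\in\mathbb Z_N$, equidistribute in $\mathbb T^{d+1}$ as $N\to\infty$. Let $A'$ be the set of $x$ whose point lies in $\mathcal A$. The boundary of $\mathcal A$ is null. Therefore the density of $A'$, and the averages over $A'$ of the characters in $B$, converge to the corresponding quantities for $\mathcal A$. These limits strictly exceed $\delta$ and $\eta$, respectively.

A uniformly random subset $A\subseteq A'$ of size $\lceil\delta N\rceil$ changes each of these $dJ$ averages by $o(1)$, with probability tending to one. Thus $B\subseteq\operatorname{Spec}_\eta(A)$ for some such $A$. $\square$

### Upper bounds

For (a), take $\varepsilon=1/8$, and choose $\delta_0$ so that $L\ge512(1+C/8)$. Apply Lemma 8 with
$$D=\max\Big\{512,\ \frac{\min(k,L)}{1+C/8}\Big\}.$$
Then $D\gg\min(k,L)$ and $D\le512k$. So (10) gives
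$$\mathcal E_k(B)\ll\eta^2e^{-1/\kappa}\max(1,\kappa)\ll\eta^2\Psi(\kappa).$$
Together with the trivial bound $\mathcal E_k(B)\le1$, this proves (a).

For (b), fix $\varepsilon\le1/8$ and take $D=\min(k,L)/(1+C\varepsilon)$. The hypotheses of Lemma 8 eventually hold. Since $(k!)^{1/k}\sim k/e$, the bound (10) becomes
$$\mathcal E_k(B)\le(1+C\varepsilon+o(1))\,\eta^2\Psi(\kappa).$$
Letting $\varepsilon\to0$ completes the proof. $\square$

## References

1. I. D. Shkredov, *On sets of large exponential sums*, arXiv:math/0605689.
2. I. D. Shkredov, *On sumsets of dissociated sets*, Online J. Anal. Comb. 4 (2009); arXiv:0712.1074.
3. I. D. Shkredov, *Some examples of sets of large exponential sums*, arXiv:math/0610554.
4. T. F. Bloom, *A quantitative improvement for Roth's theorem on arithmetic progressions*, J. London Math. Soc. 93 (2016); arXiv:1405.5800.
5. M.-C. Chang, *A polynomial bound in Freiman's theorem*, Duke Math. J. 113 (2002).
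6. B. Green, *Some constructions in the inverse spectral theory of cyclic groups*, Combin. Probab. Comput. 12 (2003).
7. M. Bateman and N. H. Katz, *New bounds on cap sets*, J. Amer. Math. Soc. 25 (2012).
8. G. Carenini and L. Franchi, *A strengthening of Chang's lemma*, arXiv:2605.07916.
9. M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).
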